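# Units with finitely many conjugates in twisted group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_\lambda G$ be an infinite twisted group algebra. We show that an element with finitely many conjugates under $U(K_\lambda G)$ centralizes an ideal whose factor ring is a finite direct sum of domains. It follows that the $FC$-center of $U(K_\lambda G)$ is metabelian, and this bound is sharp. We describe the $FC$-center for two wide classes of algebras. We also determine when $U(K_\lambda G)$ is an $FC$-group, with no restriction on $K$, $G$ or $\lambda$.

## 1. Introduction

Fix a field $K$, a group $G$ and a normalized $2$-cocycle $\lambda$ of $G$ with values in $U(K)$. The twisted group algebra $R=K_\lambda G$ has a $K$-basis $\{u_g\mid g\in G\}$ with $u_gu_h=\lambda_{g,h}u_{gh}$. Write $U=U(R)$ for its group of units. The elements of $R$ with finitely many conjugates under $U$ form a subalgebra $\nabla$, and $\Delta U=U\cap\nabla$ is the $FC$-center of $U$. Since $R$ is spanned by units, $U$ is an $FC$-group exactly when $\nabla=R$.

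Group algebras with an $FC$-group of units were classified in the work of Sehgal and Zassenhaus [1], Polcino Milies [2], and Cliff and Sehgal [3]. Bovdi [4] extended the classification to twisted group algebras under one hypothesis: if $\operatorname{char}K=p$ and $G$ has elements of order $p$, then either $K$ is perfect or $u_g^{p^k}$ is algebraic over the prime field for every $g$ of order $p^k$. He also proved that, for infinite $R$, the group $\Delta U$ has derived length at most $3$ and its torsion subgroup $t(\Delta U)$ has class at most $2$. In [5] he obtained these bounds for a larger class of algebras. He showed there, too, that over an infinite field algebraic units centralize $\nabla$ and $\Delta U$ has class at most $2$. Related results on group rings, algebras and orders are in [6] and [7].

Our basic result, Theorem 1, holds for every infinite $R$. It says that each $x\in\nabla$ centralizes an ideal $I_x$ such that $R/I_x$ is a finite direct sum of crossed products without zero divisors. We deduce that $t(\Delta U)$ is always abelian, so $\Delta U$ has derived length at most $2$ (Theorem 2). This is best possible. We also classify all twisted group algebras with an $FC$-group of units (Theorem 5). The hypothesis of [4] is removed, and new algebras appear over imperfect fields of every positive characteristic.

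Theorem 1 also lets us compute $FC$-centers. Theorem 3 determines $\nabla$ when the domains just mentioned have only trivial units. Theorem 4 determines $\Delta U$ for semiprime $R$ in terms of the supports of units, and an example shows that nontrivial units do affect the answer. In the remaining case, where $R$ is not semiprime and one of the domains has nontrivial units, we obtain a reduction to these domains but no closed formula.

Conjugation by unipotent units and by units of the form $1-e+eu_g$ is taken from [4]. We combine it with the $\Delta$-method [8, Chapter 4] and with the trace form of $R$.

## 2. The $FC$-center of $U(K_\lambda G)$

We write $[x,y]=xy-yx$ and $(x,y)=x^{-1}y^{-1}xy$. The symbols $\zeta$ and $J$ denote the center and the Jacobson radical. Put $\overline G=\{\kappa u_g\mid \kappa\in U(K),\ g\in G\}$. *Invariant* means invariant under conjugation by $\overline G$.

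Let $\Delta=\Delta(G)$ be the $FC$-center of $G$, and let $T$ be the set of elements of finite order in $\Delta$. We use the following facts, due mainly to B. H. Neumann (see [8, Chapter 4]).

- In an $FC$-group, the elements of finite order form a subgroup containing the commutator subgroup.
- $T$ is the union of the finite normal subgroups of $G$, and $\Delta/T$ is torsion-free abelian, hence orderable.
- No group is a finite union of cosets of subgroups of infinite index.

Put $A=K_\lambda T$ and $S=K_\lambda\Delta$. Looking at supports of conjugates under $\overline G$, we see that $\nabla\subseteq S$.

Let $\mathfrak m$ be an invariant ideal of $A$ such that $F_{\mathfrak m}=A/\mathfrak m$ is a division ring. Then $R_{\mathfrak m}=R/\mathfrak mR$ is a crossed product of $G/T$ over $F_{\mathfrak m}$, whose component of degree $gT$ is $F_{\mathfrak m}u_g$. Its nonzero homogeneous elements are the *trivial units*. The nonzero homogeneous components of an element are its *terms*. Let $\mathfrak M$ be the set of all such $\mathfrak m$ for which $R_{\mathfrak m}$ is a domain.

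In a unique product group, two nonempty finite sets that are not both singletons have at least two uniquely represented products [9]. Hence a crossed product of such a group over a division ring is a domain with only trivial units. This applies to orderable groups.

For $x\in R$, let $M_x=R[x,R]=[x,R]R$ be the ideal generated by $[x,R]$, and let $I_x$ be its left annihilator.

**Lemma 1.**

1. *The left and right annihilators of any ideal of $R$ coincide.*
2. *The element $x$ centralizes $I_x$, and $I_x$ contains every right ideal centralized by $x$.*
3. *If $z\in R$ is central modulo $I_x$, then $z$ centralizes $M_x$.*

**Proof.** Let $\tau(a)$ be the coefficient of $u_1$ in $a$. The bilinear form $\tau(ab)$ is symmetric and nondegenerate. So both annihilators of an ideal $M$ equal $\{a\mid\tau(aM)=0\}$.

If $a\in I_x$, then $\tau([a,x]r)=\tau(a[x,r])=0$ for all $r$, whence $[a,x]=0$. If $x$ centralizes $aR$, then $a[x,r]=[x,ar]-[x,a]r=0$ for all $r$, whence $a\in I_x$.

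Finally, for $z$ as in 3 and $m\in M_x$, we have $\tau([z,m]r)=\tau(m[r,z])=0$ for all $r$. ∎

**Lemma 2.** *Let $L$ be a subgroup of finite index in $G$, let $E\subseteq G$ be finite, and let $g_1,\dots,g_n$ lie in distinct cosets of $\Delta$. Then the sets $Elg_1,\dots,Elg_n$ are pairwise disjoint for some $l\in L$. If $G$ is infinite, there are infinitely many such $l$.*

**Proof.** If $Elg_i$ meets $Elg_j$ with $i\neq j$, then $lg_ig_j^{-1}l^{-1}\in E^{-1}E$. Such $l$ lie in finitely many cosets of $C_G(g_ig_j^{-1})$, a subgroup of infinite index. These cosets cannot cover $L$. If $G$ is infinite, they cannot do so even together with finitely many cosets of the trivial subgroup. ∎

**Lemma 3.** *Let $R$ be infinite and $\varphi(y)=\sum_j a_jyb_j$, where $a_j,b_j\in R$. If $\varphi(R)$ is finite, then $\varphi=0$.*

**Proof.** Since $\varphi$ is $K$-linear, we may assume that $K$ is finite, so that $G$ is infinite. All values of $\varphi$ are supported in one finite set. Therefore $\varphi(u_h)=0$ for all but finitely many $h\in G$.

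Write $b_j=\sum_k s_{jk}u_{g_k}$ with $s_{jk}\in S$ and with the $g_k$ in distinct cosets of $\Delta$. As $K$ is finite, each $s_{jk}$ has finitely many conjugates under $\overline G$. So the subgroup $L$ of those $l$ for which $u_l$ commutes with all $s_{jk}$ has finite index. For $g\in G$ and $l\in L$,
$$
\varphi(u_gu_l)=\sum_k c_ku_lu_{g_k},\qquad c_k=\sum_j a_ju_gs_{jk}.
$$
By Lemma 2 we can choose $l$ so that the left side is zero and the summands on the right have disjoint supports. Hence all $c_k$ vanish. Taking $l=1$ gives $\varphi(u_g)=0$. ∎

**Lemma 4.** *Let $\mathfrak m$ be an invariant ideal of $A$ such that $A/\mathfrak m$ is a division ring. Suppose that $0\ne m\in R$, $m\mathfrak m=0$ and $a\in R\setminus\mathfrak mR$. Then every subgroup $L$ of finite index in $G$ contains an element $l$ with $mu_la\ne0$.*

**Proof.** We first show that $ms\neq0$ for $s\in S\setminus\mathfrak mS$. Splitting $m$ along the cosets of $\Delta$, we may assume $m\in S$. Write $m=\sum_b u_b\alpha_b$ and $s=\sum_d\beta_du_d$, where $\alpha_b,\beta_d\in A$ and $b,d$ run over a transversal of $T$ in $\Delta$. Then $\alpha_b\mathfrak m=0$ for all $b$, so we may omit the summands with $\beta_d\in\mathfrak m$. The remaining $\beta_d$ are invertible modulo $\mathfrak m$, so $\alpha_b\beta_d\ne0$ whenever $\alpha_b\neq 0$. With respect to an ordering of $\Delta/T$, the product of the two leading summands is thus a nonzero component of $ms$.

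Now write $a=\sum_k s_ku_{g_k}$ with $s_k\in S$, with the $g_k$ in distinct cosets of $\Delta$, and with $s_1\notin\mathfrak mS$. Then
$$
mu_la=\sum_k m(u_ls_ku_l^{-1})\,u_lu_{g_k}.
$$
The elements $m(u_ls_ku_l^{-1})$ are supported in a finite set independent of $l$, and the one with $k=1$ is never zero. Lemma 2 completes the proof. ∎

Call an invariant ideal of $A$ *admissible* if it contains $J(K_\lambda W)$ for every finite normal subgroup $W$ of $G$. Note that $J(K_\lambda W)R$ is a nilpotent ideal of $R$. Any intersection of members of $\mathfrak M$ is admissible.

**Lemma 5.** *Let $\mathfrak b$ be admissible and $\mathfrak bR\subseteq I_x$. Let $R/\mathfrak bR=R_1\oplus\dots\oplus R_k$, where $R_i$ is an ideal with identity element $\varepsilon_i$. Then:*

1. *the map $U\to U(R/\mathfrak bR)$ is surjective;*
2. *the map $r\mapsto[x,r]$ induces a derivation $\delta:R/\mathfrak bR\to M_x$ with $\delta(\varepsilon_i)=0$ and $\delta(R_i)\subseteq\varepsilon_iM_x=M_x\varepsilon_i$;*
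3. *$[U:C_U(x)]=\prod_i[U(R_i):V_i]$, where $V_i=U(R_i)\cap\ker\delta$.*

**Proof.** An element that is invertible modulo $\mathfrak bR$ is already invertible modulo $\mathfrak b_WR$ for some finite normal subgroup $W$, where $\mathfrak b_W=\mathfrak b\cap K_\lambda W$. Put $J=J(K_\lambda W)$. The ideal $\mathfrak b_W/J$ of the semisimple algebra $K_\lambda W/J$ has an identity element. This idempotent is invariant, hence central in $R/JR$. So $R/\mathfrak b_WR$ is a direct summand of $R/JR$. As $JR$ is nilpotent, 1 follows.

By Lemma 1, $M_x$ is an $R/\mathfrak bR$-bimodule, $\delta$ is well defined, and $\varepsilon_i$ acts on $M_x$ in the same way from both sides. Thus $\delta(\varepsilon_i)=2\varepsilon_i\delta(\varepsilon_i)$. Multiplying by $\varepsilon_i$ gives $\varepsilon_i\delta(\varepsilon_i)=0$, and so $\delta(\varepsilon_i)=0$. This proves 2.

Since $M_x=\bigoplus_i\varepsilon_iM_x$, the group $C_U(x)$ is the inverse image of $V_1\times\dots\times V_k$. Now 3 follows from 1. ∎

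**Lemma 6.** *Let $R$ be infinite and $x\in\nabla$. Then $I_x$ contains every nilpotent ideal of $R$, and every idempotent of $R$ is central modulo $I_x$.*

**Proof.** Let $B$ be a nilpotent subring such that $x$ centralizes $B^2$. For $a,b\in B$ we have $(1+a)^{-1}(1+b)\in 1+b-a+B^2$. So $[x,a]=[x,b]$ whenever $1+a$ and $1+b$ lie in the same left coset of $C_U(x)$. Hence $[x,B]$ is finite.

Let $B$ be a nilpotent ideal. By induction on the nilpotency index, $x$ centralizes $B^2$. For $a\in B$, the map $y\mapsto[x,ay]$ then has finite image, so it vanishes by Lemma 3. Thus $B\subseteq I_x$.

For an idempotent $e$, put $X=eR(1-e)$ and $Y=(1-e)Re$. Both have square zero, so in the same way $x$ centralizes $X$ and $Y$. The right ideal $XR$ lies in $X+XY$, whence $X\subseteq I_x$ by Lemma 1. Likewise $Y\subseteq I_x$. Finally, $[e,R]\subseteq X+Y$. ∎

**Theorem 1.** *Let $R=K_\lambda G$ be infinite and $x\in\nabla$. Then there are distinct $\mathfrak m_1,\dots,\mathfrak m_k\in\mathfrak M$, with $k\ge0$, such that*
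$$
I_x=(\mathfrak m_1\cap\dots\cap\mathfrak m_k)R,\qquad R/I_x\cong R_{\mathfrak m_1}\oplus\dots\oplus R_{\mathfrak m_k}.
$$
*In particular, $R/I_x$ is a finite direct sum of domains. If $A$ is infinite, then $x$ centralizes $A$.*

**Proof.** We may assume that $x$ is not central. By Lemma 6 the ideal $\mathfrak b=I_x\cap A$ is admissible.

*Step 1. $A/\mathfrak b$ is a finite direct sum of invariant division rings.* For a finite normal subgroup $W$, the image $A_W$ of $K_\lambda W$ in $A/\mathfrak b$ is semisimple, and its idempotents lift to $K_\lambda W$. By Lemma 6 they are invariant, hence central in $R/\mathfrak bR$. So $A_W$ is a direct sum of division rings.

Let $1=\varepsilon_1+\dots+\varepsilon_k$ be a sum of nonzero orthogonal idempotents in $A/\mathfrak b$. Apply Lemma 5 with $R_i=\varepsilon_i(R/\mathfrak bR)$. Suppose $V_i=U(R_i)$. Then $\delta(R_i)=0$, since $R_i$ is spanned by its units. By Lemma 1 a lift of $\varepsilon_i$ to $A$ lies in $I_x$, which is false. Hence $2^k\le[U:C_U(x)]$, and we may take $k$ maximal.

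Each $F_i=\varepsilon_i(A/\mathfrak b)$ is then a directed union of division rings $\varepsilon_iA_W$, so it is a division ring. If $\mathfrak m_i$ is the kernel of $A\to F_i$, then $\mathfrak b=\bigcap_i\mathfrak m_i$ and $R_i=R_{\mathfrak m_i}$.

*Step 2. $I_x=\mathfrak bR$.* The ideal $M_i=\varepsilon_iM_x$ is nonzero, and $M_i\mathfrak m_i=0$. Let $0\neq m\in M_i$ and $0\ne a\in R_i$, and let $L$ have finite index in $G$. By Lemma 4,
$$
mu_la\ne0\quad\text{for some }l\in L. \tag{1}
$$
Thus no nonzero element of $R/\mathfrak bR$ annihilates $M_x$, which proves the claim. From (1) and part 1 of Lemma 1 we also get
$$
aR_im\neq0. \tag{2}
$$

*Step 3. $R_i$ is a domain.* Suppose that $0\ne a\in R_i$ and $a^2=0$. Then $\varepsilon_i+aR_ia$ is a subgroup of $U(R_i)$ isomorphic to the additive group $aR_ia$. As $V_i$ has finite index, $\delta(aR_ia)$ is finite. Let $\tilde a\in R$ be a lift of $a$. Lemma 3, applied to $y\mapsto[x,\tilde ay\tilde a]$, gives
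$$
\delta(aya)=0\qquad(y\in R_i).
$$
For $y,z\in R_i$ it follows that $0=\delta(aya\cdot za)=ay\cdot a\delta(za)$. By (2), $a\delta(za)=0$. Hence $0=\delta(a\cdot za)=\delta(a)za$ for all $z$, and $\delta(a)=0$ by (1). Consequently
$$
a\,\delta(z)\,a=0\qquad(z\in R_i).
$$
The subgroup $L=\{l\in G\mid [x,u_l]=0\}$ has finite index. Taking $z=\varepsilon_iu_gu_l$, we get $a\delta(u_g)u_la=0$ for all $g\in G$ and $l\in L$. By (1), $a\delta(u_g)=0$ for all $g$. So $aM_x=0$, contrary to (2).

Now suppose $ab=0$ with $a,b\in R_i$ nonzero. Every element of $bR_ia$ has square zero, so $bR_ia=0$. But two applications of (1) give $mu_lbu_{l'}a\ne0$ for suitable $m\in M_i$ and $l,l'\in G$. This contradiction shows that $\mathfrak m_i\in\mathfrak M$.

*Step 4. The case of infinite $A$.* Decomposing a nonzero element of $M_i$ along the cosets of $T$, we find $0\ne\alpha\in A$ with $\alpha\mathfrak m_i=0$. The right ideal $\alpha A$ is infinite, because $K$ or $T$ is infinite. It is a homomorphic image of $F_i$, so $F_i$ is infinite.

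We finish with a classical argument on division rings (cf. [10]). The set $E=F_i\cap\ker\delta$ is a division subring, and $U(E)$ has finite index in $U(F_i)$. So $E$ is infinite. If $f\in F_i\setminus E$, then the elements $f+\beta$ with $\beta\in E$ lie in distinct cosets of $U(E)$, which is impossible. Hence $\delta(F_i)=0$ for all $i$, and $x$ centralizes $A$. ∎

Theorem 1 and Lemma 5 give a criterion valid for every infinite $R$. An element $x$ lies in $\nabla$ if and only if it centralizes $(\mathfrak m_1\cap\dots\cap\mathfrak m_k)R$ for some $\mathfrak m_i\in\mathfrak M$ and the induced derivation vanishes on a subgroup of finite index in each $U(R_{\mathfrak m_i})$.

**Corollary.** *Let $R$ be infinite.*

1. *Every nilpotent element of $R$ lies in $I_x$ for all $x\in\nabla$. Thus $\nabla$ centralizes the ideal generated by the nilpotent elements of $R$. It also centralizes every idempotent of $R$.*
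2. *If $G$ is generated by elements of finite order, then $\nabla=\zeta(R)$.*

**Proof.** In $R/I_x$ there are no nonzero nilpotent elements, and every idempotent is a sum of some of the $\varepsilon_i$. This gives 1.

If $G=T$, then 2 follows from Theorem 1. Otherwise $G$ is generated by the elements $g\notin T$ of finite order modulo $T$. Take such a $g$, and note that $g\notin\Delta$. Let $x\in\nabla$. In $R_i$, the subring $\sum_jF_iu_g^j$ is a domain of finite dimension over $F_i$, hence a division ring. So $1+u_g$ is a unit modulo $I_x$, and by Lemma 5 it is congruent to some $v\in U$. The element $m=x-vxv^{-1}$ lies in $S\cap M_x$, and
$$
[x,u_g]=[x,v]=mv=m+mu_g.
$$
The left side lies in $Su_g$, so $m=0$. Hence $x$ commutes with $u_g$. ∎

**Theorem 2.** *Let $R$ be infinite. Then $t(\Delta U)$ is abelian and $\Delta U$ is metabelian. If $K$ or $T$ is infinite, then $t(\Delta U)$ centralizes $\nabla$, and $\Delta U$ is nilpotent of class at most $2$.*

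**Proof.** Since $(\Delta U)'\subseteq t(\Delta U)$, it suffices to prove the assertions on $t(\Delta U)$. Let $x\in\nabla$ and $y\in t(\Delta U)$, and keep the notation of Theorem 1. We have $y^{\pm1}\in S$, and the image of $S$ in $R_i$ is a crossed product of the orderable group $\Delta/T$ over $F_i$. So the image of $y$ in $R_i$ is a trivial unit. Having finite order, it lies in $F_i$. Thus $y\in A+I_x$. If $A$ is infinite, Theorem 1 shows that $y$ commutes with $x$.

Let $A$ be finite, $p=\operatorname{char}K$, and $x,y\in t(\Delta U)$. The $p$-part of $x$ is unipotent, so it centralizes $\nabla$ by the Corollary. We may therefore assume that the order $n$ of $x$ is prime to $p$. The images of $x$ and $y$ in $R_i$ lie in the finite field $F_i$. Hence $z=(x,y)$ satisfies
$$
z-1=x^{-1}y^{-1}[x,y]\in I_x\cap M_x .
$$
So $(z-1)^2=0$. It follows that $z^p=1$ and that $z$ commutes with $x$. Then $z^n=(x^n,y)=1$, and $z=1$. ∎

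Examples 2 and 3 below show that both bounds are attained and that $\Delta U$ need not be nilpotent.

**Theorem 3.** *Let $R$ be infinite, and suppose that $R_{\mathfrak m}$ has only trivial units for every $\mathfrak m\in\mathfrak M$. (This holds if $G/T$ is a unique product group.) Then $x\in R$ belongs to $\nabla$ if and only if:*

1. *$x$ has finitely many conjugates under $\overline G$;*
2. *$x$ centralizes $(\mathfrak m_1\cap\dots\cap\mathfrak m_k)R$ for some $\mathfrak m_1,\dots,\mathfrak m_k\in\mathfrak M$, with $k\geq0$;*
3. *$x$ centralizes $A$, in case $A$ is infinite.*

**Proof. Necessity.** This follows from Theorem 1.

**Sufficiency.** Take the $\mathfrak m_i$ distinct, and apply Lemma 5 with $\mathfrak b=\bigcap_i\mathfrak m_i$ and $R_i=R_{\mathfrak m_i}$. The group $U(R_i)$ is the product of its normal subgroup $U(F_{\mathfrak m_i})$ and the image of $\overline G$. By 1, $V_i$ contains a subgroup of finite index in this image. The group $U(F_{\mathfrak m_i})$ is either finite or, by 3, contained in $V_i$. So each $V_i$ has finite index, and $x\in\nabla$. ∎

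To allow nontrivial units, let $\mathcal E$ be the set of idempotents $e\in A\cap\zeta(R)$ for which $eA$ is a division ring. Distinct members of $\mathcal E$ are orthogonal. For $e\in\mathcal E$ we have $eR\cong R_{\mathfrak m}$ with $\mathfrak m=(1-e)A$, and we embed $U(eR)$ in $U$ by $y\mapsto1-e+y$.

Let $\overline G_e$ be the group of trivial units of $eR$. Let $H_e$ be its subgroup generated by all $t^{-1}t'$, where $t$ and $t'$ are terms of one and the same unit of $eR$. Let $D_e$ be the centralizer of $H_e$ in the $FC$-center of $\overline G_e$.

**Theorem 4.** *Let $R$ be infinite and let $A$ be semiprime. (This holds if $R$ is semiprime, and also if $\operatorname{char}K$ divides the order of no element of $T$.) Then*
$$
\Delta U=\zeta(U)\cdot\prod_{e\in\mathcal E}D_e,
$$
*where the product over $\mathcal E$ is the restricted direct product.*

**Proof.** A nonzero nilpotent ideal of $A$ meets some $J(K_\lambda W)$ nontrivially, with $W$ finite and normal. The parenthetical claims therefore follow from the nilpotency of $J(K_\lambda W)R$ and from Maschke's theorem.

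Let $x\in\Delta U$, with $\mathfrak m_i$ as in the proof of Theorem 1. As in Step 4 of that proof, the left annihilator $N_i$ of $\mathfrak m_i$ in $A$ is nonzero. Since $A$ is semiprime and $\mathfrak m_i$ is maximal, $A=N_i\oplus\mathfrak m_i$. Thus $\mathfrak m_i=(1-e_i)A$ with $e_i\in\mathcal E$, and $I_x=fR$ with $f=1-\sum_ie_i$. In the factorization
$$
x=(1-f+fx)\prod_i(1-e_i+e_ix),
$$
the first factor is central, and $e_ix$ lies in the $FC$-center of $U(e_iR)$. For every $e\in\mathcal E$, the $FC$-center of $U(eR)$ is contained in $\Delta U$. It remains to identify it with $D_e$.

Let $y\in D_e$, and let $t$ be a term of $v\in U(eR)$. Then $t^{-1}v$ is a sum of elements of $H_e$, so $vyv^{-1}=tyt^{-1}$. Hence $y$ has finitely many conjugates in $U(eR)$.

Conversely, let $y$ lie in the $FC$-center of $U(eR)$, let $v\in U(eR)$, and put $y'=vyv^{-1}$. Both $y$ and $y'$ are units of $eS$. So they are trivial units, of degrees $d,d'\in\Delta/T$ say. Let $t$ be a term of $v$, of degree $q$. Let $Y$ be the set of $b\in\Delta/T$ such that $v$ has a term of degree $bq$.

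Comparing degrees in $vy=y'v$, we obtain $Y\cdot qdq^{-1}=d'Y$. The set $Y$ is finite and nonempty, and $\Delta/T$ is torsion-free abelian. Hence $qdq^{-1}=d'$. The components of degree $qd$ now give $ty=y't$. As this holds for every term $t$ of $v$, the element $y$ centralizes $H_e$. So $y\in D_e$. ∎

**Example 1.** Let $R=\mathbb F_2P$, where
$$
P=\langle a,b\mid b^{-1}a^2b=a^{-2},\ a^{-1}b^2a=b^{-2}\rangle .
$$
We use the following facts from [11]. The algebra $R$ is a domain. The subgroup $\Delta=\langle a^2,b^2,(ab)^2\rangle\cong\mathbb Z^3$ has index $4$ and contains no nontrivial central element of $P$. There is a unit of $R$ whose support meets all four cosets of $\Delta$.

Here $\mathcal E=\{1\}$ and $H_1\Delta=P$, so $\Delta U=D_1=1$. Yet every element of $\Delta$ satisfies conditions 1–3 of Theorem 3, with $\mathfrak m_1=0$. Thus the hypothesis of Theorem 3 cannot be dropped, and the groups $H_e$ are needed in Theorem 4.

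## 3. The $FC$ property of $U(K_\lambda G)$

If $\overline G$ is an $FC$-group, then so is $G$. In that case $T=t(G)$ consists of all elements of finite order, $G/T$ is torsion-free abelian, and $\overline G'\subseteq A=K_\lambda t(G)$. We shall use the identity
$$
(\gamma,\gamma')-1=\gamma^{-1}\gamma'^{-1}[\gamma,\gamma']\in M_\gamma\qquad(\gamma,\gamma'\in\overline G). \tag{3}
$$
The zero ring counts as a finite direct sum of fields.

**Lemma 7.** *Let $R$ be infinite and noncommutative, let $U$ be an $FC$-group, and suppose that $A$ has a nonzero nilpotent element. Then $\operatorname{char}K=2$ and $\overline G'=\{1,c\}$ with $c\notin K$. Moreover, $A$ is central in $R$, and $A/(1-c)A$ is a finite direct sum of fields.*

**Proof.** Here $\nabla=R$. By the Corollary and (3), every nilpotent element $n\in R$ is central and satisfies
$$
nc=n\qquad(c\in\overline G'). \tag{4}
$$
In particular, $K_\lambda W$ is not semisimple for some finite normal subgroup $W$. Maschke's averaging argument shows that $\operatorname{char}K=p>0$ and that $K_\lambda Q$ is not semisimple, where $Q$ is a Sylow $p$-subgroup of $W$. Apply (4) to a nonzero nilpotent $n\in K_\lambda Q$. It shows that $\overline G'\cap K=\{1\}$ and that the image of $\overline G'$ in $G$ lies in $Q$. Thus $\overline G'$ is a nontrivial finite $p$-group whose elements are linearly independent.

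Let $c,c'\in\overline G'\setminus\{1\}$. Then $c-1$ is nilpotent, so (4) gives $cc'+1=c+c'$. Linear independence forces $cc'=1$, $p=2$ and $c=c'$. Hence $\overline G'=\{1,c\}$, and $R/(1-c)R$ is commutative.

Choose $\gamma,\gamma'\in\overline G$ with $(\gamma,\gamma')=c$, and put $\mathfrak b=I_\gamma\cap A$. The nilpotent element $1-c$ lies in $\mathfrak b$. On the other hand, $\mathfrak b(1-c)=0$ by (3). Since $A$ is free over $K\langle c\rangle$, the annihilator of $1-c$ in $A$ is $(1-c)A$. So $\mathfrak b=(1-c)A$. By Theorem 1, the commutative ring $A/(1-c)A$ is a finite direct sum of fields.

If $A$ is infinite, it is central by Theorem 1. Suppose that $A$ is finite. The ideal $(1-c)R$ consists of nilpotent elements, so it is central. Therefore $[r,a^2]=2a[r,a]=0$ for all $r\in R$ and $a\in A$. Every element of $A/(1-c)A$ is a square, so $A$ is central. ∎

**Theorem 5.** *Let $K_\lambda G$ be any infinite twisted group algebra, and put $A=K_\lambda t(G)$. Then $U(K_\lambda G)$ is an $FC$-group if and only if $\overline G$ is an $FC$-group and one of the following holds:*

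1. *$A$ is a finite direct sum of finite fields, and all its idempotents are central in $K_\lambda G$;*
2. *$A$ is central in $K_\lambda G$, and $(1-c)A$ is a finite direct sum of fields for every $c\in\overline G'$;*
3. *$\operatorname{char}K=2$, $\overline G'=\{1,c\}$ with $c\notin K$, the algebra $A$ is central in $K_\lambda G$, and $A/(1-c)A$ is a finite direct sum of fields.*

**Proof. Necessity.** The subgroup $\overline G$ of $U$ is an $FC$-group. A commutative $R$ satisfies 2, so let $R$ be noncommutative. If $A$ has a nonzero nilpotent element, then 3 holds by Lemma 7.

Assume that $A$ has no nonzero nilpotent elements. If $A$ is finite, it is a direct sum of finite fields. Its idempotents are central by the Corollary, so 1 holds.

If $A$ is infinite, it is central by Theorem 1. Let $c=(\gamma,\gamma')$ with $\gamma,\gamma'\in\overline G$. By (3), $(1-c)A$ is a cyclic module over $A/(I_\gamma\cap A)$, and this ring is a finite direct sum of fields by Theorem 1. So $(1-c)A$ is a finite direct sum of minimal ideals of $A$. Each of them is a field, because $A$ is commutative and has no nonzero nilpotent elements. The identity $1-cc'=(1-c)+c(1-c')$ extends the conclusion to every element of $\overline G'$. Thus 2 holds.

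**Sufficiency.** Since $G/T$ is orderable, Theorem 3 applies. Every $\gamma\in\overline G$ satisfies conditions 1 and 3 of that theorem. For condition 2, it is enough to find an ideal $\mathfrak b$ of $A$ such that $\mathfrak bM_\gamma=0$ and $A/\mathfrak b$ is a finite direct sum of invariant fields. Indeed, such an ideal is a finite intersection of members of $\mathfrak M$, and $\mathfrak bR\subseteq I_\gamma$.

In case 1, take $\mathfrak b=0$.

In case 2, let $\gamma c_1,\dots,\gamma c_n$ be the conjugates of $\gamma$ in $\overline G$, where $c_j\in\overline G'$. The ideal $\sum_j(1-c_j)A$ is a finite direct sum of fields. Let $e$ be its identity element. Then $M_\gamma\subseteq eR$, and we take $\mathfrak b=(1-e)A$.

In case 3, we have $M_\gamma\subseteq(1-c)R$ and $(1-c)^2=0$, and we take $\mathfrak b=(1-c)A$.

Hence $\overline G\subseteq\nabla$. As $\overline G$ spans $R$, we conclude that $\nabla=R$. ∎

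**Example 2.** Let $K=\mathbb F_2$ and $G=C_3\rtimes\mathbb Z$, where a generator of $\mathbb Z$ inverts $C_3$, and let $\lambda$ be trivial. Then $A\cong\mathbb F_2\oplus\mathbb F_4$, and case 1 of Theorem 5 holds. So $\Delta U=U$. This group contains $G$, which maps onto the symmetric group $S_3$. Thus $\Delta U$ has derived length exactly $2$ and is not nilpotent.

By [4, Theorem 3], the following holds under the hypothesis quoted in the Introduction. If $R$ is infinite and noncommutative, $U$ is an $FC$-group, and $G$ has an element of order $p=\operatorname{char}K$, then $p=2$ and the Sylow $2$-subgroup of $t(G)$ is $G'$, of order $2$. The last two examples show that both conclusions can fail over imperfect fields.

**Example 3.** Let $p$ be odd, let $K=\mathbb F_p(y)$, and let $G=\langle w\rangle\times\langle a\rangle\times\langle b\rangle\cong C_p\times\mathbb Z^2$. Define $K_\lambda G$ by requiring that $u_w$ be central, $u_w^p=y$ and $u_au_b=-u_bu_a$. Then $\overline G'=\{\pm1\}$, and $A=K(y^{1/p})$ is a central field. By case 2 of Theorem 5, $U$ is a nonabelian $FC$-group. By Theorem 2 it has class exactly $2$.

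**Example 4.** Let $K=\mathbb F_2(y)$. Let $\widetilde G=\langle a,b,z\rangle$ be defined by the relations that $z$ and $c=(a,b)$ are central and $c^2=1$. Then $K\widetilde G/(z^2c-y)$ is a twisted group algebra of $G=\widetilde G/\langle z^2c\rangle$. Here $\overline G'=\{1,c\}$, the algebra $A\cong K[z]/(z^4-y^2)$ is central, and $A/(1-c)A\cong K(\sqrt y)$. By case 3 of Theorem 5, $U$ is an $FC$-group. However, $t(G)$ is cyclic of order $4$, so $G'$ is not even a direct factor of $t(G)$.
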